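# The Gopakumar–Vafa invariants of the minimal trivalent configuration in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp, Liu and Mariño computed the invariants of the minimal trivalent configuration in classes of degree one on each of its three central curves. We treat all curve classes. We determine exactly when the Gopakumar–Vafa invariants of a class all vanish. When they do not, we find the largest genus that occurs and the sign of the invariant in that genus. The proof uses the Hirota equations of the topological vertex, which also yield a recursion for every invariant.

## 1 Introduction

A configuration of curves in a Calabi–Yau threefold contributes to Gromov–Witten theory through the stable maps that cover it. These contributions were found for a $(-1,-1)$-curve by Faber and Pandharipande [FP], for contractible $ADE$ configurations by Bryan, Katz and Leung [BKL], and for the closed topological vertex by Bryan and Karp [BK]. Each answer involves finitely many Gopakumar–Vafa invariants, all of genus zero.

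Karp, Liu and Mariño [KLM] introduced the *minimal trivalent configuration* $Y^N$. It consists of three chains of $N$ rational curves. The first curves of the chains have normal bundle $\mathcal O(-1)^{\oplus2}$ and pass through a common point. The others have normal bundle $\mathcal O\oplus\mathcal O(-2)$. Their main theorem evaluates the invariants when the three first curves have degree one. They also treat single chains and some further families, all with genus zero answers. For general classes they obtain a sum over triples of partitions, and report computations showing higher genera and suggesting infinitely many nonzero invariants. In this paper we determine the nonvanishing classes and their maximal genus, with no restriction on the degrees.

### 1.1 Formal Gromov–Witten invariants

Let $\mathbf d=(d_{i,j})$, where $d_{i,j}$ is the degree on the $j$th curve of the $i$th chain. The index $i$ is read modulo 3. The formal invariants $\tilde N^g_{\mathbf d}$ of [KLM] are defined by localization for all nonzero effective $\mathbf d$. They equal the local invariants in the cases where [KLM] defines the latter. Put $q=e^{\sqrt{-1}\lambda}$, $[n]=q^{n/2}-q^{-n/2}$ and $\{n\}=[n]/[1]$. With the sign convention of [KLM], the Gopakumar–Vafa invariants $n^g_{\mathbf d}$ are given by
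$$\sum_g\tilde N^g_{\mathbf d}\lambda^{2g-2}=\sum_{k\mid\mathbf d}\frac{P_{\mathbf d/k}(q^k)}{k[k]^2},\qquad P_{\mathbf d}(q)=\sum_gn^g_{\mathbf d}[1]^{2g}.$$

Set $d_i=d_{i,1}$ and $m_{i,j}=d_{i,j}-d_{i,j+1}$, with $d_{i,N+1}=0$. The case $d_1=d_2=d_3=0$ is settled in [KLM]. Otherwise, formula (3) below shows that $P_{\mathbf d}=0$ unless all $m_{i,j}\ge0$.

From now on a *class* is therefore a nonzero triple $m=(m_1,m_2,m_3)$ of nonnegative integer vectors, called its *legs*. We have $|m_i|=d_i$, and we put $|m|=d_1+d_2+d_3$. A class is *$k$-legged* if $k$ of its legs are nonzero. A vector is *pure* if it has exactly one nonzero entry.

By (3), $P_m$ is unchanged if we rotate the legs, permute the entries of a leg, or append zeros. For one-legged classes, $P_m=-1$ if $|m|=1$ and $P_m=0$ otherwise.

**Fact 1** (Pure legs [BK, KLM]). *Suppose each leg of $m$ is pure or zero. Then $P_m=(-1)^{|m|}$ if all $d_i\le1$, and $P_m=0$ otherwise.*

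The case $d_1=d_2=d_3=1$ is the value given by the main theorem of [KLM].

### 1.2 The invariants in all degrees

For a vector $a$ and an integer $h$, put
$$\phi(a,h)=h|a|-\frac{h(h+3)}2-\sum_j\binom{a_j}2 .$$
A *splitting* $s$ of a three-legged class $m$ consists of integer vectors $a_i$ and integers $h_i$ such that
$$0\le a_i\le m_i,\qquad |a_i|+h_{i-1}=d_i,\qquad 0\le h_i<|a_i|\qquad(i=1,2,3).$$
Define
$$\Phi(s)=\sum_{i=1}^3\phi(a_i,h_i),\qquad G(m)=\max_s\Phi(s).$$
Put $\delta_i=d_i+\max m_{i+1}-d_{i-1}$. Call $m$ *reduced* if $\delta_i\le0$ whenever $m_i$ is pure and $d_i\ge2$. In particular, a class with no such leg is reduced. Write $t_+=\max(t,0)$.

**Theorem 1** (The minimal trivalent configuration). *Let $m$ be three-legged.*

*(a) Suppose $m_i$ is pure and $\delta_i>0$. Subtract $\delta_i$ from the nonzero entry of $m_i$ and from a largest entry of $m_{i+1}$, obtaining $m'$. Then $P_m=P_{m'}$, where $P_{m'}=0$ if $m'$ has a negative entry.*

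*(b) Suppose $m$ is reduced. Then $P_m\ne0$ if and only if*
$$\sum_j(m_{i,j}-d_{i+1})_+<d_{i+2}\qquad(i=1,2,3).\tag{1}$$
*In that case $n^g_m=0$ for $g>G(m)$, and $(-1)^{|m|}n_m^{G(m)}>0$.*

**Theorem 2** (Two chains). *Suppose $d_1,d_2>0$ and $d_3=0$, and put $G(m)=\phi(m_1,d_2-1)$. Then $P_m\neq0$ if and only if $\max m_1\le d_2\le d_1$ and either $d_1=1$ or $m_1$ is not pure. In that case $n^g_m=0$ for $g>G(m)$, and $(-1)^{|m|}n_m^{G(m)}>0$.*

The operation in Theorem 1(a) lowers $|m|$, so the two theorems cover all remaining classes. We do not obtain a closed formula for the individual numbers $n^g_m$. They are determined by the following recursion.

Attach variables $x_j,y_j,z_j$ to the entries of the three legs. Let $\mathbf x^m$ be the monomial of $m$, and let $m_x$ be the exponent of the variable $x$ in it. Let $\operatorname{Exp}f=\exp\sum_{k\ge1}f(q^k,\mathbf x^k)/k$.

**Theorem 3** (A recursion). *For any variables $x$ of the first leg and $y$ of the second,*
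$$\operatorname{Exp}\Bigl(\sum_m\{m_x\}\{m_y\}P_m\mathbf x^m\Bigr)=1+xy\operatorname{Exp}\Bigl(\sum_m\{d_1-d_3\}\{d_1-d_3+m_y-m_x\}P_m\mathbf x^m\Bigr).\tag{2}$$

After a rotation, (2) expresses each $P_m$ with at least two legs in terms of smaller classes. For classes with all entries at most one and $(d_1,d_2,d_3)=(1,1,1),(2,1,1),(2,2,1),(2,2,2)$, it gives $-1,1,-2,4$. These agree with the values listed at the end of [KLM].

**Corollary 4.** *Let $N=2$, and let each chain have degrees $(2k,k)$. Then $P_{\mathbf d}\ne0$ for every $k\ge1$, and the maximal genus is $\frac67k^2+O(k)$.*

*Proof.* Here $m_i=(k,k)$, so Theorem 1(b) applies. For given $h_i$ with sum $H$, the largest value of $\Phi$ is $2kH-H^2/2-\frac14\sum_i(2k-h_i)^2+O(k)$. This concave quadratic is maximal at $h_i=6k/7$. ∎

### 1.3 The topological vertex

Let $q^{\nu+\rho}=\sum_{j\ge1}q^{\nu_j-j+1/2}$ and $\kappa_\nu=\sum_j\nu_j(\nu_j-2j+1)$. Square brackets after a Schur function denote plethystic substitution. The vertex of Aganagic, Klemm, Mariño and Vafa [AKMV] is
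$$\mathcal W_{\mu^1\mu^2\mu^3}=q^{\kappa_{\mu^3}/2}s_{\mu^2}[q^\rho]\sum_\eta s_{\mu^1/\eta}[q^{(\mu^2)^t+\rho}]\,s_{(\mu^3)^t/\eta}[q^{\mu^2+\rho}].$$
It is cyclically symmetric [ORV]. Its equality with the mathematical vertex was open at the time of [KLM]. It has since been proved by Maulik, Oblomkov, Okounkov and Pandharipande [MOOP] and by Nakatsu and Takasaki [NT].

Let $X_1,X_2,X_3$ be the sums of the variables of the three legs. In the notation of [KLM], the $j$th variable of leg $i$ is $e^{-(t_{i,1}+\dots+t_{i,j})}$. After removing the classes with $d_1=d_2=d_3=0$, their formula for the partition function reads
$$Z:=\operatorname{Exp}\Bigl(\sum_m\frac{P_m}{[1]^2}\mathbf x^m\Bigr)=\sum_{\mu^1,\mu^2,\mu^3}\mathcal W_{\mu^1\mu^2\mu^3}\prod_{i=1}^3s_{\mu^i}[-X_iq^\rho].\tag{3}$$

Konishi proved integrality and vanishing in high genus for the vertex partition function of any framed planar trivalent graph. For our graph this gives the following.

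**Fact 2** (Integrality [K]). *Each $P_m$ is a polynomial in $[1]^2$ with integer coefficients.*

Write $g(m)=\deg_qP_m$. If $P_m\ne0$, then $g(m)\ge0$ is the maximal genus, and $n_m^{g(m)}$ is the leading coefficient.

The integrability of the vertex was proposed in [ADKMV], and its three-component form was proved by Wang, Yang and Zhou [WYZ]. We need only two standard bilinear identities. The idea of extracting enumerative recursions from such identities appears in Pandharipande [P] for Hurwitz numbers and in Huang, Sun and Wang [HSW] for BPS invariants. Most of our work consists of controlling the highest power of $q$ in these recursions.

## 2 Hirota

This section proves the three theorems. The proof of Theorem 1(b) quotes results from Sections 3–5, none of which depends on it.

### 2.1 The partition function as a tau function

We use the identity (see [ORV])
$$\mathcal W_{\eta\nu}:=s_\nu[q^\rho]s_\eta[q^{\nu+\rho}]=q^{(\kappa_\eta+\kappa_\nu)/2}\sum_\theta s_{\eta^t/\theta}[q^\rho]s_{\nu^t/\theta}[q^\rho].$$
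In (3), write the vertex as $\mathcal W_{\mu^3\mu^1\mu^2}$ and put $\nu=\mu^1$, $\sigma=(\mu^2)^t$. Summing over $\mu^3$ by the Cauchy identity gives
$$Z=\sum_{\sigma,\eta,\nu}(-1)^{|\sigma|}s_\sigma[X_2q^\rho]\,q^{-\kappa_\sigma/2}s_{\sigma/\eta}[-X_3q^\rho]\,\mathcal W_{\eta\nu}\operatorname{Exp}(-X_3q^\rho q^{\nu^t+\rho})\,s_\nu[-X_1q^\rho].\tag{4}$$

Let $|\nu,n\rangle$ be the standard basis of the fermionic Fock space, with occupied sites $\nu_j-j+\frac12+n$. For a charge-preserving group-like operator $\mathsf g$, set
$$\tau_n(A,B)=\sum_{\sigma,\nu}s_\sigma[A]\,\langle\sigma,n|\mathsf g|\nu,n\rangle\,s_\nu[B].$$

**Fact 3** (Hirota–Miwa and differential Fay identities; see [AZ]). *Let $+u$ and $+v$ denote adjoining one letter to an alphabet. Then*
$$\tau_0(A+u,B+v)\tau_0(A,B)-\tau_0(A+u,B)\tau_0(A,B+v)=uv\,\tau_1(A+u,B+v)\tau_{-1}(A,B).\tag{5}$$
*With $A$ fixed, $\tau=\tau_0$ and $\partial=\partial/\partial p_1[B]$,*
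$$\frac{\tau(B+u+v)\tau(B)}{\tau(B+u)\tau(B+v)}=1+\frac{uv}{u-v}\,\partial\log\frac{\tau(B+u)}{\tau(B+v)}.\tag{6}$$

We use the following group-like operators.

- The vertex operators $\Gamma_-[A]$ and $\Gamma'_-[A]$ have matrix elements $s_{\sigma/\eta}[A]$ and $s_{\sigma^t/\eta^t}[A]$. The transpose of $\Gamma'_-[A]$ is $\Gamma'_+[A]$.
- The operator $q^K$ is diagonal, where $K$ is the normally ordered sum of $k^2/2$ over occupied sites $k$. The eigenvalue of $K$ on $|\nu,n\rangle$ is $\kappa_\nu/2+n|\nu|+c_n$, with $c_0=0$ and $c_{\pm1}=\pm\frac18$.
- The operator $D$ is the product of $\operatorname{Exp}(-X_3q^\rho q^{-k})$ over unoccupied sites $k$. Its eigenvalue is $\operatorname{Exp}(-q^{-n}X_3q^\rho q^{\nu^t+\rho})$.

Take
$$\mathsf g=q^{-K}\,\Gamma_-[-X_3q^\rho]\,q^K\,\Gamma'_-[q^\rho]\,\Gamma'_+[q^\rho]\,q^KD,\qquad p_k[A]=(-1)^kp_k[X_2q^\rho],\qquad B=-X_1q^\rho .$$
Comparison with (4) shows that
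$$\tau_n=q^{c_n}Z_n,\qquad\text{where } Z_n=Z(q^nX_1,X_2,q^{-n}X_3).$$

### 2.2 Proof of Theorem 3

Let two superscripts $\pm$ denote the substitutions $x\mapsto q^{\pm1/2}x$ and $y\mapsto q^{\pm1/2}y$. Passing from $q^{1/2}x$ to $q^{-1/2}x$ adjoins the letter $x$ to $B$. Passing from $q^{-1/2}y$ to $q^{1/2}y$ adjoins a letter of value $-y$ to $A$. Hence (5) becomes
$$Z^{++}Z^{--}=Z^{+-}Z^{-+}+xy\,Z_1^{-+}Z_{-1}^{+-}.$$
Divide by $Z^{+-}Z^{-+}$ and insert the exponential form in (3). The identity
$$q^{(k+l)/2}+q^{-(k+l)/2}-q^{(k-l)/2}-q^{(l-k)/2}=[k][l]$$
then gives (2). ∎

In the same way, (6) gives a relation within one leg. Suppose $m_{1,1}=p\ge m_{1,2}=r\ge1$. For $0\le j<r$, let $m^{(j)}$ be obtained by replacing these two entries with the three entries $(p+r-1-j,\ j,\ 1)$.

**Proposition 5.** *The coefficient of $\mathbf x^m$ in $\operatorname{Exp}\bigl(\sum_{m'}\{m'_{1,1}\}\{m'_{1,2}\}P_{m'}\mathbf x^{m'}\bigr)$ is*
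$$\sum_{j=0}^{r-1}\{p+r-1-2j\}P_{m^{(j)}}.$$

*Proof.* Apply (6) at $(q^{1/2}x_1,q^{1/2}x_2)$ with $u=x_1$ and $v=x_2$. Its left side is the given exponential. If $x_0$ is an additional variable of the first leg, then $\partial=-[1]\,\partial/\partial x_0$ at $x_0=0$. So the right side is
$$1+\frac{x_1x_2}{x_1-x_2}\sum_{m'}\{m'_{1,1}-m'_{1,2}\}P_{m'+x_0}\mathbf x^{m'}.$$
Here, and below, a variable also denotes the corresponding class of size one. Pair the terms related by $x_1\leftrightarrow x_2$ and divide. ∎

### 2.3 Lists and products

Fix $x,y$ occurring in $m$. Let $V_{m'}$ be the coefficient of $\mathbf x^{m'}$ inside the exponential on the right of (2). That equation writes $\{m_x\}\{m_y\}P_m$ as a sum of terms indexed by *lists*, minus a sum of terms indexed by *products*.

- A *product* is an unordered decomposition $m=m^1+\dots+m^k$ with $k\ge2$, in which each $m^r$ contains $x$ and $y$ and has $P_{m^r}\ne0$. Its *weight* is $\sum_rg(m^r)-k+1$.
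- A *list* is an unordered decomposition of $m-x-y$ into *members* $m'$ with $V_{m'}\ne0$. Its *weight* is the sum over its members of
$$g(m')-1+\tfrac12\bigl(|d_1'-d_3'|+|d_1'-d_3'+m'_y-m'_x|-m'_x-m'_y\bigr).\tag{7}$$

The possible one-legged members are the $x_j\ne x$ and the $z_l$. They have weight zero and $V=-1$. Since $\operatorname{Exp}(-t)=1-t$, we require that each occur at most once in a list.

The degree of a term exceeds $\deg\{m_x\}\{m_y\}$ by at most its weight. If $V$ has leading coefficient $c\in\mathbb Z$, the coefficient of $q^{k\deg V}t^k$ in $\operatorname{Exp}(Vt)$ is $\binom{c+k-1}k$. This gives the following rule.

**Sign rule.** Suppose $V_{m'}$ has leading coefficient of sign $(-1)^{|m'|}$ for every member of a list. Then the coefficient of its term, in the degree given by its weight, is zero or has sign $(-1)^{|m|}$. It is nonzero if every repeated member has even size.

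### 2.4 Proof of Theorem 2

Call a class with $d_3=0$ *nef* if $\max m_1\le d_2\le d_1$. We use the same word, and the function $G$, for rotations of such classes. For classes with empty third leg, define the symmetric pairing
$$m\cdot m'=d_2(d_1'-d_2')+\sum_jm_{1,j}(d_2'-m'_{1,j}).$$
It is nonnegative if either class is nef, and $x_j\cdot x_k=0$ for $j\ne k$. With $G(m)=\phi(m_1,d_2-1)$ we have $G(x_j)=G(x+y)=0$ and
$$G(m+m')=G(m)+G(m')-1+m\cdot m'.\tag{8}$$

We argue by induction on $|m|$. Every two-legged class occurring in a list or product is nef. Hence a list or product can exist only if $m$ is nef, which we now assume.

The weight (7) equals $G(m')-1+(x+y)\cdot m'$, and the sign rule applies to all lists. By (8), a list or product made of the classes $m^r$ has weight
$$G(m)-\sum_{r<t}m^r\cdot m^t\le G(m).$$
If $m_1$ is pure, then $G(m)=1-d_1$. So $P_m=0$ unless $m=x+y$, in which case $P_m=1$.

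Suppose $m_1$ is not pure. In a product, some factor $m'$ has $d_1'>m'_x$. Its pairing with any other factor is at least $d_1'-m'_x$, so the product has weight less than $G(m)$.

It remains to find a list of weight $G(m)$ whose repeated members have even size. Take as members the $x_j\ne x$ with $m_{1,j}=d_2$. The remainder $m'$ of $m-x-y$ is zero or nef, and is orthogonal to these $x_j$. If $m'_1$ is nonzero and not pure, take $m'$ as one more member. If $m'_1$ is pure, its variable $x_j$ differs from $x$, and we break $m'$ into mutually orthogonal members $x_j+y_k$. ∎

### 2.5 Proof of Theorem 1

For (a), we may take $i=2$ and $X_2=y$. Since $q^{-\kappa_\sigma/2}s_\sigma[q^\rho]=s_{\sigma^t}[q^\rho]$, the sums over $\sigma$ and $\eta$ in (4) can be evaluated by the dual Cauchy identity. With $c(\square)$ the content of a box, the result is
$$Z=\operatorname{Exp}\Bigl(\frac{yX_3-y-X_3}{[1]^2}\Bigr)\sum_\nu s_\nu[q^\rho]s_\nu[-X_1q^\rho]\prod_{\square\in\nu}\Bigl((1-yq^{c(\square)})\prod_l(1-z_lq^{-c(\square)})\Bigr).\tag{9}$$
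The sum accounts for exactly the classes with $d_1>0$. Its part of degree $d_1$ in $X_1$ has degree at most $d_1$ in $y$ and in each $z_l$. It is invariant under $(X_1,y,z_l)\mapsto(yz_lX_1,z_l^{-1},y^{-1})$. Both properties pass to its plethystic logarithm, which proves (a).

Call a three-legged class *admissible* if it satisfies (1).

**Lemma 6.** *If $P_m\ne0$ and $m$ has at least two legs, then $\sum_l(m_{3,l}-d_1)_+\le d_2$. The inequality is strict if $d_1,d_2>0$.*

*Proof.* If $d_1d_2=0$, use Theorem 2. Otherwise $m$ has a list or a product, and we use induction and the subadditivity of the left side. Factors of a product satisfy the strict inequality. In a list, $x+y$ together with all one-legged members satisfies the strict inequality, and the other members satisfy the weak one. ∎

Rotating the legs, we see that (1) is necessary. We also see that an admissible class remains admissible after adding a class $m'$ with at least two legs and $P_{m'}\ne0$.

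A splitting is *optimal* if $\Phi(s)=G(m)$. Call $m$ *good* if, in every optimal splitting, $h_i=0$ whenever $a_i$ is pure. Reduced classes are good by Lemma 8. So (b) follows from two assertions about three-legged classes:

1. $g(m)\le G(m)$.
2. If $m$ is admissible and good, then $q^{G(m)}$ has positive coefficient in $(-1)^{|m|}P_m$.

We use induction on $|m|$, and then on the total number of boxes outside the first rows and columns of the Young diagrams of the legs. If there are no such boxes, we call $m$ a *hook class*, and both assertions are Proposition 13.

Otherwise we may assume $p=m_{1,1}=\max m_1$ and $r=m_{1,2}\ge2$. Apply Proposition 5. The induction hypothesis covers each $m^{(j)}$. Measure degrees relative to $\deg\{p\}\{r\}$.

The term containing $P_{m^{(j)}}$ has degree at most $G(m^{(j)})-j$, which is at most $G(m)$ by Lemma 9. The nonlinear terms of the exponential come from decompositions $m=m^1+\dots+m^k$, with $k\ge2$, into classes that contain $x_1$ and $x_2$ and have $P\ne0$. By induction and Theorem 2, such a term has degree at most $t=\sum G(m^i)-k+1$. Proposition 12 gives $t<0$ or $t\le G(m)$. Since $g(m)\ge0$ when $P_m\neq0$, assertion 1 follows.

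Now let $m$ be admissible and good. Then $G(m)\ge0$ by Lemma 7, and $t<G(m)$ by Proposition 12. The coefficient of $q^{G(m)}$ in $P_m$ is therefore the sum of the coefficients of $q^{G(m^{(j)})}$ in $P_{m^{(j)}}$, over those $j$ with $G(m^{(j)})-j=G(m)$.

By Lemma 9 these classes are good, and at least one is admissible. The inadmissible ones contribute zero. The admissible ones contribute with sign $(-1)^{|m|}$. This proves assertion 2. ∎

## 3 Splittings

### 3.1 Elementary moves

For a pair $(a,h)$ with $0\le h<|a|$, put
$$w=|a|-h-1,\qquad v_j=h+1-a_j,\qquad \epsilon_j=(-v_j)_+,\qquad E=\sum_j\epsilon_j .$$
Then $0\le E\le w$. For the $i$th pair of a splitting we write $w_i,v_{i,j},\epsilon_{i,j},E_i$. Let $\mathbf 1_S$ be the indicator vector of $S$, and $\mathbf 1_j=\mathbf 1_{\{j\}}$. The function $\phi$ changes as follows.

| Move | Raise $a_j$ by 1 | Lower $a_j$ by 1 | Raise $h$ by 1 | Lower $h$ by 1 |
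|---|---|---|---|---|
| Change in $\phi$ | $v_j-1$ | $-v_j$ | $w-1$ | $-w$ |

Direct calculation also gives
$$\phi(a+\mathbf 1_S,h+1)-\phi(a,h)=(|S|-1)(h+1)-1+\sum_{j\notin S}a_j,\tag{10}$$
$$\phi(a+a',h+h')=\phi(a,h)+\phi(a',h')+h(|a'|-h')+\sum_ja_j(h'-a_j'),\tag{11}$$
$$\phi(a,h)=\sum_{r=1}^h\Bigl(\sum_j\min(a_j,r)-r-1\Bigr)-\sum_j\binom{\epsilon_j+1}2.\tag{12}$$

If $a_{i,j}>0$ and $a_{i,k}<m_{i,k}$ with $j\ne k$, we may lower $a_{i,j}$ and raise $a_{i,k}$. This *exchange* changes $\Phi$ by $a_{i,j}-a_{i,k}-1$. In particular, if $a_i$ is pure with $|a_i|\ge2$ and $m_i$ is not pure, an exchange increases $\Phi$.

### 3.2 Optimal splittings

A splitting is *normal* if, whenever $E_i>0$,
$$v_{i+1,j}\ge E_i\quad\text{and}\quad w_{i+1}\ge\epsilon_{i,j}\qquad\text{for all }j.$$
In a normal splitting $E_i\le h_{i+1}$ for all $i$, and at most one $E_i$ is nonzero.

**Lemma 7.** *Let $m$ be admissible, and suppose that $m$ is good or $G(m)\ge0$. Then $m$ has a normal optimal splitting. If $m_{1,k}=1$, we may take $a_{1,k}=1$. If $m$ is good, then $G(m)\ge0$.*

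*Proof.* Choose an optimal $s$ minimizing $E_1+E_2+E_3$. Suppose $E_3>0$, and let $\epsilon=\epsilon_{3,l}$ be the largest of the $\epsilon_{3,j}$.

First, $w_2=0$. Otherwise, lowering $a_{3,l}$ and raising $h_2$ increases $\Phi$ by $\epsilon+w_2-1>0$.

Suppose $w_1>0$. Lowering a nonzero $a_{1,j}$ and raising $h_3$ changes $\Phi$ by $w_3-1-v_{1,j}$ and decreases $\sum E_i$. Hence $v_{1,j}\ge w_3\ge E_3$. It follows that $v_{1,j}\ge E_3$ for all $j$, and that $h_1>0$.

Suppose $w_1=h_1=0$. Then $h_3=d_1-1$ and $h_2=d_2-1$, so $a_{3,l}>d_1$. Since no exchange increases $\Phi$, every $j$ with $a_{3,j}<m_{3,j}$ has $a_{3,j}\ge d_1$. Thus $\sum_j(m_{3,j}-d_1)_+\ge h_2+1=d_2$, contradicting admissibility.

So $h_1>0$ in all cases, and there is $k$ with $a_{2,k}<m_{2,k}$. Form $s'$ by lowering $h_1$ and $a_{3,l}$ and raising $a_{2,k}$ and $h_2$. Then $E_3$ drops by one, $E_2$ remains zero, and
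$$\Phi(s')-\Phi(s)=\epsilon-1-w_1+v_{2,k},\qquad v_{2,k}\ge0 .$$
If $w_1>0$, then $E_1$ also remains zero. So $s'$ is not optimal, and $w_1\ge\epsilon$, as normality requires.

If $w_1=0$, then $s'$ is optimal and $v_{2,k}=0$, so $a_2$ is pure. By minimality $E_1$ must increase, so $a_1$ is pure and $E_1(s')=1$. In particular $m$ is not good. Now $s'$ is another minimizer, with $E_1>0$ and $w_2=0$. The same argument, rotated, shows that its third vector is pure. All three vectors of $s'$ are then pure, and (12) gives $G(m)<0$. This contradicts the hypothesis, so $s$ is normal.

If $m_{1,k}=1$ and $a_{1,k}=0$, then optimality forces all entries of $a_1$ to be at most one. An exchange then permutes these entries and gives $a_{1,k}=1$.

Finally, let $m$ be good. Then every summand of the first sum in (12) is nonnegative. If $E_i>0$, the last $E_i$ summands for the pair $(a_{i+1},h_{i+1})$ equal $|a_{i+1}|-r-1\ge h_{i+1}+1-r$. Their total is at least $\binom{E_i+1}2\ge\sum_j\binom{\epsilon_{i,j}+1}2$. Hence $G(m)\ge0$. ∎

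**Lemma 8.** *Reduced classes are good.*

*Proof.* Suppose an optimal splitting has $a_3=k\mathbf 1_l$ and $h_3>0$, so $k\ge2$. Then $m_3$ is pure, since otherwise an exchange increases $\Phi$. Choose $j$ with $a_{1,j}<m_{1,j}$. As $m$ is reduced,
$$|a_2|+h_1=d_2\ge d_3+m_{1,j}\ge k+h_2+a_{1,j}+1.$$
Equivalently, $w_2+v_{1,j}\ge k+1$.

Lower $h_3$ and raise $a_{1,j}$. If $w_2=0$, this changes $\Phi$ by $v_{1,j}-1-w_3\ge k-w_3>0$. If $w_2>0$, also lower $a_{3,l}$ and raise $h_2$. The total change is then $w_2+v_{1,j}-1>0$. Both contradict optimality. ∎

**Lemma 9.** *For three-legged $m$ and $m^{(j)}$ as in Proposition 5, we have $G(m^{(j)})-j\le G(m)$. If $m$ is admissible and good, every $m^{(j)}$ attaining equality is good, and at least one admissible $m^{(j)}$ attains equality.*

*Proof.* Take a splitting of $m^{(j)}$, and let $(b_1,b_2,b_3)$ be the three relevant entries of $a_1$. Replace them by $(b_1,b_2+b_3)$. This lowers $\Phi$ by $b_2b_3\le j$, and $b_2+b_3\le r$. While the first entry exceeds $p$, move one unit from it to the second. The sum of the entries is at most $p+r$, so these moves keep the second entry at most $r$ and do not lower $\Phi$. We obtain a splitting of $m$, which proves the inequality.

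If equality holds, this construction takes optimal splittings to optimal splittings and preserves the second and third pairs. The first leg of $m^{(j)}$ is not pure. So $m^{(j)}$ is good if $m$ is.

Conversely, take a normal optimal splitting of $m$, with relevant entries $(b_1,b_2)$. If $b_2>0$, put $j=b_2-1$ and use $(b_1,j,1)$. If $b_2=0$, put $j=0$ and use $(b_1,0,0)$. This gives a splitting of $m^{(j)}$ with $\Phi=G(m)+j$, still satisfying $E_i\le h_{i+1}$. Since $d_{i+1}\ge h_i+1$,
$$\sum_l(m^{(j)}_{i,l}-d_{i+1})_+\le h_{i-1}+E_i<|a_{i-1}|+h_{i+1}=d_{i+2}.$$
Thus $m^{(j)}$ is admissible. ∎

## 4 Sums of classes

### 4.1 Two classes

A nef class $m'$ with legs $i$ and $i+1$ can be added to the $i$th pair of any splitting. By (11),
$$\phi(a_i+m_i',h_i+d'_{i+1})-\phi(a_i,h_i)=G(m')-1+(h_i+1)(d_i'-d'_{i+1})+\sum_ja_{i,j}(d'_{i+1}-m'_{i,j}).\tag{13}$$

To add two normal splittings $s$ and $s'$, we first set some units aside. Let $A_i=\{j:v'_{i,j}\le0\}$. Let $S_i=\{j\in A_i:v_{i,j}\le0\}$ if this set is nonempty. Otherwise let $S_i$ consist of one element of $A_i$ or, if $A_i$ is empty, of one $j$ with $a_{i,j}>0$. The pairs
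$$(\bar a_i,\bar h_i)=(a_i+a_i'-\mathbf 1_{S_i},\ h_i+h_i')$$
satisfy $\bar h_i<|\bar a_i|$. They form a splitting $\bar s$ of $m+m'-(\mathbf 1_{S_1},\mathbf 1_{S_2},\mathbf 1_{S_3})$. Put
$$\sigma_i=\phi(\bar a_i,\bar h_i)-\phi(a_i,h_i)-\phi(a_i',h_i').$$

**Lemma 10.** *We have $\sigma_i\ge E_{i-1}E'_{i-1}-E_iE_i'$. Hence $\Phi(\bar s)\ge\Phi(s)+\Phi(s')$.*

*Proof.* Omit the index $i$. By (11),
$$\sigma=h(w'+1)+\sum_ja_j(v_j'-1)+\sum_{j\in S}(1-v_j-v_j').$$
If $A\neq\emptyset$, then $E'_{i-1}=0$ and $w'+1\ge\sum_{j\in A}(1+\epsilon_j')$. Since $v_j\ge1$ on $A\setminus S$,
$$\sigma\ge\sum_{j\in A}(1+\epsilon_j')(v_j-1)+\sum_{j\in S}(1-v_j+\epsilon_j')\ge\sum_{j\in S}\epsilon_j'v_j\ge-EE'.$$
If $A=\emptyset$ and $S=\{k\}$, then
$$\sigma=hw'+\sum_j(a-\mathbf 1_k)_j(v_j'-1)+a_k-1\ge h\bigl(w'+\min_jv_j'-1\bigr).$$
By normality this is at least $hE'_{i-1}\ge E_{i-1}E'_{i-1}$. ∎

**Lemma 11.** *Let $m$ be admissible, with $G(m)\ge0$ and some leg not pure. Let $m'$ be nef, or admissible with $G(m')\ge0$. Then*
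$$G(m+m')\ge G(m)+G(m')-1,$$
*and the inequality is strict if $m+m'$ is good.*

*Proof.* We construct a splitting of $m+m'$ whose *loss* $G(m)+G(m')-\Phi$ is at most one. The loss will equal one only if some pair has $a_i$ pure and $h_i>0$. This proves both claims.

If $m'$ is nef, use (13). Its last two terms vanish only if $a_i+m_i'$ is pure.

Otherwise, form $\bar s$ from normal optimal splittings. We must return the units set aside. To *attach $S$ at $i$*, for nonempty $S$, is to add $\mathbf 1_S$ to $a_i$ and raise $h_i$. This uses the units $S$ of leg $i$ and one unit of leg $i+1$. By (10), it causes no loss unless the new $a_i$ is pure, in which case the loss is one. If leg $i$ of $m+m'$ is not pure, an exchange at the end recovers this loss.

Let $S_i^-$ be $S_i$ with one element removed. Up to rotation there are five cases.

1. If all $|S_i|\ge2$, attach $S_i^-$ at $i$ for each $i$.
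2. If $|S_1|,|S_2|\ge2$ and $|S_3|=1$, attach $S_1$ at 1 and $S_2^-$ at 2.
3. If only $|S_1|\ge2$, attach $S_1^-$ at 1 and $S_3$ at 3.
4. If all $|S_i|=1$ and $\bar w_2>0$, attach $S_1$ at 1 and raise $\bar h_2$. The latter move causes no loss.
5. If all $|S_i|=1$ and all $\bar w_i=0$, rotate so that leg 3 of $m+m'$ is not pure. Attach $S_1$ at 1 and add $\mathbf 1_{S_3}$ to $\bar a_3$. The latter move causes a loss only if the new vector is pure. That loss is one, and an exchange recovers it.

A leg with $|S_i|\ge2$ is not pure. So in each case at most one attachment leaves an unrecovered loss. ∎

### 4.2 Several classes

**Proposition 12.** *Let $m=m^1+\dots+m^k$ be three-legged, with $k\ge2$. Suppose each $m^r$ contains $x_1$ and $x_2$, and has $P_{m^r}\ne0$ and $G(m^r)\ge0$. If $t=\sum_rG(m^r)-k+1\ge0$, then $G(m)\ge t$. The inequality is strict if $m$ is admissible and good.*

*Proof.* Suppose some summand is three-legged. Put it first, then the summands with $G\ge1$, then the rest. All partial sums are admissible by Lemma 6, and the corresponding partial values of $t$ are nonnegative. Apply Lemma 11 repeatedly.

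Otherwise $m=m'+m''$, where $m'$ collects the summands with legs $1,2$ and $m''$ those with legs $3,1$. Both are nef, and (8) gives $G(m')+G(m'')\ge t+1$. Choose $l$ with $m_{2,l}>0$. For each $j$ with $m''_{1,j}>0$, the splitting
$$(m_1'+\mathbf 1_j,\ d_2-1),\qquad(\mathbf 1_l,0),\qquad(m_3,\ d_1''-1)$$
has $\Phi=G(m')+G(m'')+d_2-1-m'_{1,j}\ge t$. If $d_3>d_1''$, the splitting $(m_1',d_2-1),(\mathbf 1_l,0),(m_3,d_1'')$ has $\Phi\ge t+1$.

So $G(m)=t$ forces $d_3=d_1''$, and $m'_{1,j}=d_2$ whenever $m''_{1,j}>0$. Then $\sum_j(m_{1,j}-d_2)_+\ge d_3$, and $m$ is not admissible. ∎

## 5 Hook classes

In a hook class, each leg has at most one entry greater than one. It remains to prove the following.

**Proposition 13.** *Let $m$ be a three-legged hook class. Then $g(m)\le G(m)$. If $m$ is admissible and good, equality holds and the leading coefficient of $P_m$ has sign $(-1)^{|m|}$.*

### 5.1 Absence of cancellation

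Call a variable *simple* if its exponent in $m$ is one. A *marking* is a pair $(x,y)$ of variables occurring in $m$ such that, after a rotation:

- $x$ is a simple variable of leg 1, and $y$ belongs to leg 2;
- either $y$ is simple, or both $m_2$ and $m_3$ are pure.

A three-legged hook class with a simple variable has a marking. Without a simple variable, all its legs are pure and $P_m=0$ by Fact 1.

**Lemma 14.** *Let $(x,y)$ be a marking. Then $P_m\ne0$ if and only if a list exists. In that case $g(m)$ is the largest weight of a list, and the leading coefficient has sign $(-1)^{|m|}$. A member $m'$ has weight*
$$g(m')-1+|d_1'-d_3'|.\tag{14}$$
*If $y$ is not simple, every member with at least two legs has $d_1'>d_3'$.*

*Proof.* Since $x$ is simple, there are no products, and members have $m'_x=0$.

Suppose $y$ is not simple and $m'$ is a member with at least two legs. If $d_1'=0$, Theorem 2 gives $m'=y+z_l$, for which $V_{m'}=0$. So $d_1'>0$, and (9) gives $d_3'\le d_1'$. Equality is excluded because $V_{m'}\ne0$. This proves the last assertion.

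Thus for either kind of marking, the two $q$-integers in $V_{m'}$ have the same sign, and (7) becomes (14). By induction and Theorem 2, the sign rule applies to every list.

A repeated member contains no simple variable, so each of its legs is pure or zero. By Fact 1 it has size two, since $V$ vanishes on $x_j+y_k+z_l$. Every list therefore contributes in the degree given by its weight, with sign $(-1)^{|m|}$. ∎

### 5.2 The upper bound

**Lemma 15.** *Let $m$ be admissible with $G(m)\ge0$. Let $m'$ be nef, or admissible with $G(m')\ge0$. Suppose $m+m'$ is a hook class, and $m_{1,k}=1$, $m'_{1,k}=0$ for some $k$. Then*
$$G(m+m')\ge G(m)+G(m')-1+\max(d_1',d_2')-d_3'.$$

*Proof.* Take a normal optimal splitting of $m$ with $a_{1,k}=1$. If $m'$ is nef, the claim follows from (13) for each of its three possible positions.

Otherwise take a normal optimal splitting of $m'$ and form $\bar s$. Each $S_i$ is a singleton, because $m+m'$ is a hook class. Attach $S_1$ at 1. By (11),
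$$\phi(a_1+a_1',h_1+h_1'+1)-\phi(a_1,h_1)-\phi(a_1',h_1')=|a_1'|-1+\psi,$$
where
$$\psi=h_1w_1'+\sum_{j\ne k}a_{1,j}v'_{1,j}=(h_1'+1)w_1+\sum_ja'_{1,j}(v_{1,j}-1).$$
The first expression and $w_1'\ge E_1'$ give
$$\psi\ge\sum_j\epsilon'_{1,j}(v_{1,j}-1)\ge-E_1'(1+E_1).$$
If $E_3>0$, the second expression and normality give $\psi\ge E_3(h_1'+1)\ge E_3(1+E_3')$. In all cases, therefore,
$$\psi\ge E_3(1+E_3')-E_1'(1+E_1).$$
By Lemma 10, $\sigma_2+\sigma_3\ge E_1E_1'-E_3E_3'$. So far, $\Phi$ exceeds $G(m)+G(m')$ by at least $|a_1'|-1+E_3-E_1'$.

One unit of leg 3 remains, say $S_3=\{l\}$. Raising $\bar a_{3,l}$ changes $\Phi$ by $v_{3,l}+v'_{3,l}-1\ge-1-E_3-E_3'$. The total gain is then at least
$$|a_1'|-2-E_1'-E_3'.\tag{15}$$
Since $E_1'\le h_2'$ and $E_3'\le w_3'$, this is at least $d_1'-d_3'-1$.

For the other bound, note that $d_2'-d_3'-1=h_1'+w_2'-|a_3'|$ and $|a_1'|-1-E_1'\ge h_1'$. If $w_2'=0$, then (15) suffices, because $E_3'<|a_3'|$. If $w_2'>0$, use the last unit to raise $\bar h_2$ instead. The total gain is then at least $h_1'+w_2'-1$, which also suffices. ∎

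**Lemma 16.** *Every three-legged hook class satisfies $g(m)\le G(m)$.*

*Proof.* We use induction on $|m|$. Assume $P_m\ne0$, and choose a marking and a list of weight $g(m)$. If all members are one-legged, then all entries of $m$ are at most one, and $g(m)=0\le G(m)$.

Suppose some member $m'$ has at least two legs and $m^0=m-m'$ is three-legged. The other members form a list for $m^0$. By Lemma 14, $P_{m^0}\ne0$ and
$$g(m)\le g(m^0)+g(m')-1+|d_1'-d_3'|.$$
If $d_1'>d_3'$, use induction and Lemma 15 with the variable $x$. If $d_1'<d_3'$, then $y$ is simple, and we use the rotated lemma with $y$.

In the remaining case $m=m'+y+\sum_{j\in S}x_j$, where $m'$ is a member with $d_3'>0$ and $S$ includes the index of $x$. We need a splitting with $\Phi\ge G(m')-1+|d_1'-d_3'|$.

- If $m'$ has legs $2,3$, take $(\mathbf 1_S,0),(m_2,d_3-1),(\mathbf 1_l,0)$, where $m_{3,l}>0$.
- If $m'$ has legs $3,1$, then $d_3'>d_1'$. Take $(\mathbf 1_S,0),(m_2,0),(m_3,d_1')$.
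- If $m'$ is three-legged and $d_1'>d_3'$, take a normal optimal splitting of $m'$ and attach $S$ at 1. The gain is
$$w_1'-1+\sum_{j\in S}v'_{1,j}\ge|a_1'|-1-E_1'\ge d_1'-d_3'.$$
- If $m'$ is three-legged and $d_1'<d_3'$, the required gain is $w_3'+h_2'-|a_1'|$. In an optimal splitting of $m'$, adding $y$ to $a_2'$ gains $h_2'$, and adding $\mathbf 1_S$ to $a_1'$ loses at most $|a_1'|$. This suffices if $w_3'=0$. If $w_3'>0$, use one element of $S$ to raise $h_3'$ instead, choosing it in the support of $a_1'$ if possible. This gains $w_3'-1$, and the rest of $S$ loses at most $|a_1'|-1$. ∎

### 5.3 The lower bound

**Lemma 17.** *Let $m$ be a three-legged hook class. Let $s$ be a normal splitting in which $h_i=0$ whenever $a_i$ is pure. Then $P_m\ne0$ and $g(m)\ge\Phi(s)$.*

*Proof.* We use induction on $|m|$, constructing lists and applying Lemma 14.

A nef class $m'$ used below, with legs $i,i+1$, may have $m_i'$ pure. We then break it into $d=d_i'$ members of size two, each of weight zero. Since $G(m')-1+d=0$, its total weight is still given by (14) with $G(m')$ in place of $g(m')$.

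If all $h_i=0$, normality shows that all entries of $m$ are at most one, and $\Phi(s)=0$. Choose a marking $(x,y)$. If $d_2>1$, take one member consisting of a variable $z_l$ and all variables of leg 2 except $y$. Take the remaining variables of $m-x-y$ singly. This list has weight zero.

Otherwise rotate so that $h=h_1>0$, and so that $h_2>0$ if at least two of the $h_i$ are positive. Since $a_1$ is not pure, it contains a simple variable $x=x_k$. The vector $\epsilon_3=(\epsilon_{3,l})_l$ has at most one nonzero entry. Put $E=E_3$.

*Case 1: there is a marking $(x,y)$ with $y$ occurring in $a_2$.* Put $b_k=0$ and $b_j=\min(a_{1,j},h)$ for $j\ne k$. Then $|b|\ge h$. Let
$$m'=(b,\ m_2-a_2,\ \epsilon_3).$$
The class $m-m'$ has the same marking. Its splitting
$$s^0:\quad(a_1-b,0),\quad(a_2,h_2),\quad(a_3-\epsilon_3,h_3)$$
satisfies the hypotheses of the lemma. By (12) and (10),
$$\Phi(s)-\Phi(s^0)=\phi(b+\mathbf 1_k,h)-\binom{E+1}2=\phi(b,h-1)-\binom E2-1+(|b|-E).\tag{16}$$

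If $E=0$, then $m'$ is nef and its weight is (16). If $E>0$, normality gives $b=a_1-\mathbf 1_k$ and $|b|\ge h+E$. Choose $\mathbf 1_l\le m_2-a_2$. Then $(b,h-1),(\mathbf 1_l,0),(\epsilon_3,0)$ is a normal splitting of $m'$, and $b$ is not pure. By induction, $m'$ has weight at least (16).

In either case, append $m'$ to a list of largest weight for $m-m'$. By induction the result has weight at least $\Phi(s)$.

*Case 2: there is no such marking.* Then $a_2$ is pure, so $h_2=0$, and $h_3=0$ by our choice of rotation. Normality gives $E_1=E_2=0$, so $|a_2|=1$. We may replace $a_2$ by any $\mathbf 1_l\le m_2$. Unless this brings us to Case 1, $m_2$ is pure and $m_3$ is not.

Choose a simple variable $z$ of leg 3 and use the marking $(z,x)$. The weight (14) now reads $g(m')-1+|d_3'-d_2'|$. Put $b=m_1-\mathbf 1_k$. We have $a_1=m_1$, $a_3=m_3$ and
$$\Phi(s)=\phi(m_1,h)-\binom{E+1}2.$$

If $w_1=0$, then $E=0$ and $m'=(b,m_2-a_2,0)$ is nef. Its weight is $\phi(b,h-1)-1+h=\Phi(s)$.

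If $w_1>0$, take $m'=(b,m_2,\epsilon_3)$. It is nef if $E=0$. If $E>0$, its splitting $(b,h),(a_2,0),(\epsilon_3,0)$ satisfies the hypotheses of the lemma, because $w_1\ge E$ and $v_{1,j}\ge E$. So its weight is at least
$$\phi(b,h)-\binom E2-1+(h+1-E)=\Phi(s).$$

In both situations the rest of $m-z-x$ is a sum of distinct variables of legs 2 and 3. Taken singly, they complete the list. ∎

### 5.4 Proof of Proposition 13

The inequality is Lemma 16. If $m$ is admissible and good, Lemma 7 supplies an optimal splitting to which Lemma 17 applies. Hence $g(m)=G(m)$, and Lemma 14 gives the sign. ∎
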